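# Optimal error bounds for cross-fitted treatment contrasts in stratified multistage surveys, with and without a population model

Claude

*Autonomous unpublished manuscript*

## Abstract

Many surveys draw clusters without replacement within strata and then subsample individuals. A recent theorem of Karim gives a normal limit and a conservative interval for the cross-fitted augmented inverse-probability-weighted estimator in such surveys. It assumes a model for the clusters, exactly balanced folds and restrictions on the strata. We replace it by finite-sample bounds of optimal order. Under the cluster model, we bound the normal approximation error for any stratification, any sampling fractions and any folds, and we give a matching lower bound for every allocation. The ultimate-cluster interval is asymptotically exact for the super-population contrast at every sampling fraction, and a corrected standard error is asymptotically exact for the finite-population contrast. We then remove the model. For a fixed population, ordinary cross-fitting can fail even when both nuisance errors are $o(m^{-1/4})$, where $m$ is the number of sampled clusters. A finite-population correction to the cross-fitted score restores normality under the sampling design alone, again at the optimal rate. No entropy or stability condition is placed on the learners.

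*Keywords:* Berry–Esseen bound; Cross-fitting; Design-based inference; Double machine learning; Finite-population correction; Stratified multistage sampling.

## 1 Introduction

**Survey setting and inferential target.** Augmented inverse-probability-weighted (AIPW) estimation with cross-fitting lets an adjusted contrast be estimated with flexible outcome and propensity models (Chernozhukov et al., 2018). Karim (2026b, Theorem 1) justified this for surveys that draw $m_h$ primary sampling units (PSUs) from stratum $h$ by simple random sampling without replacement (SRS-WOR), $m$ in all. The estimator is asymptotically normal about a finite-population contrast $\Psi_N$, and the ultimate-cluster interval is asymptotically conservative.

That theorem assumes that clusters have bounded size and are independent and identically distributed within strata. It also needs sampling fractions bounded away from one, boundedly many large strata, a fixed number of folds dividing every $m_h$, and two separate $o_p(m^{-1/4})$ nuisance rates. It gives no rate of approximation, and it covers the super-population contrast $\Psi$ only when the sampling fraction vanishes.

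**Related work.** An et al. (2026) cross-fit model-assisted estimators in a fixed population, with single-stage sampling and auxiliary variables known for every unit. Sinai et al. (2026) instead restrict the complexity of the working model. Chiba and Morikawa (2026) work under a joint model–design law with a fixed number of strata. Karim (2026a) allows arbitrary learners when the sampling fraction is $o(m^{-1/2})$, and allows $o(\sqrt m)$ left-over PSUs in the folds. Karim (2026c) holds out whole strata and bounds the resulting bias by a fold coefficient times the nuisance error. Our upper bound on the effect of fold imbalance is a relative of that bound. For independent observations, Chernozhukov, Newey and Singh (2023) and Qiu (2025) give upper bounds of Berry–Esseen type, and Velez (2024) lets the number of folds grow.

Two of our ideas have classical sources. For fixed statistics, Korn and Graubard (1998) studied when omitting the finite-population correction gives the super-population variance. Raj (1956) counted earlier draws at face value and let later draws represent the rest of the population, and Sanguiao-Sande and Zhang (2021) used this device with learned predictions.

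**Contribution and scope.** Theorem 1 keeps the cluster model and bounds the Kolmogorov distance from normality. It removes the restrictions on strata, fractions and folds, lets cluster sizes diverge, and needs only consistency and a product rate. It also covers random-group selection with probability proportional to size. Theorem 2 needs no population model, and uses a score corrected at both sampling stages. Theorem 3 shows that both bounds have the right order and that the correction cannot be omitted.

**Practical implications.** The usual standard error is the right one for $\Psi$, and the classical two-stage standard error is the right one for $\Psi_N$. Folds that are only approximately balanced can invalidate both when there are many small strata. Slightly overlapping folds remove that risk.

Section 2 defines the frameworks and estimators, Section 3 states the results, and Section 4 discusses their limits. The proofs are in Section S1.

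## 2 Framework, target, and estimator

Stratum $h$ contains $M_h$ PSUs, of which $m_h\ge2$ are sampled. Put $m=\sum_hm_h$ and $f_h=m_h/M_h\le1$. Each unit carries $O=(X,A,Y)$, with covariates $X$ and binary treatment $A$. The population has $N$ units, and $\mathbb P_N$ denotes its average. Sampled PSUs occupy numbered positions $j$. We write $j\in h$ for a position in stratum $h$, and $i\in j$ for a unit sampled there.

**Repeated-sampling frameworks.** We use two.

- *Framework M (cluster model).* PSUs are independent, and identically distributed within each stratum. Dependence within a PSU is unrestricted. Probabilities refer to the population and the sample jointly.
- *Framework F (fixed population).* The population is fixed and otherwise arbitrary. Probabilities refer only to sampling and to the learners' random seeds.

In both, let $\bar N=\mathbb EN<\infty$ and $P_0G=\bar N^{-1}\mathbb E[N\,\mathbb P_NG]$. Thus $P_0=\mathbb P_N$ in F.

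**Sample selection.** Strata are sampled independently. In M, stratum $h$ is split at random into $m_h$ groups $G_j$ whose preassigned sizes differ by at most one. One PSU is drawn from each group, with probability proportional to a positive size measure that is part of the PSU's record. If $q_j$ is the selection probability of the PSU drawn, its weight is
$$d_j=\frac{M_h}{m_h|G_j|\,q_j}.$$
Equal size measures give SRS-WOR with $d_j=1/f_h$. When $m_h$ divides $M_h$, the design and weights are those of Rao, Hartley and Cochran (1962). Units are then subsampled by any design that depends only on their own PSU, independently across PSUs. The inclusion probabilities are $\pi_{i|j}>0$, and the joint ones are $\pi_{ii'|j}$, with $\pi_{ii|j}=\pi_{i|j}$.

In F, both stages use SRS-WOR, listed in random order. From a PSU of $n_j$ units we draw $n'_j\ge\min(2,n_j)$, a number fixed for that PSU. Put $f'_j=n'_j/n_j$ and $d_j=1/f_h$.

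In both frameworks, $w_i=d_j/\pi_{i|j}$ and $\hat N=\sum_iw_i$.

**Estimator and target.** For $\eta=(Q,g)$ let
$$\varphi(O;\eta)=\Big\{\frac A{g(X)}-\frac{1-A}{1-g(X)}\Big\}\{Y-Q(A,X)\}+Q(1,X)-Q(0,X).$$
Let $\eta_0$ be the outcome regression and propensity under $P_0$. The targets are $\Psi=P_0\varphi(\cdot;\eta_0)$ and $\Psi_N=\mathbb P_N\varphi(\cdot;\eta_0)$. In F they coincide and equal the directly standardized census contrast.

A *fold scheme* is a fixed array $a_{vj}\ge0$, $v=1,\dots,V$, with $\sum_va_{vj}=1$. An array of zeros and ones is an ordinary partition of the PSUs. Put
$$m_{vh}=\sum_{j\in h}a_{vj},\qquad p_v=\frac1m\sum_hm_{vh}>0.$$
The *overlap scheme* gives the $l$th position of stratum $h$ the memberships
$$a_{vj}=m_h\cdot\text{length}\Big(\Big[\tfrac{l-1}{m_h},\tfrac l{m_h}\Big]\cap\Big[\tfrac{v-1}V,\tfrac vV\Big]\Big).\tag{1}$$
It always has $m_{vh}=m_h/V$, and it is the usual balanced partition when $V$ divides $m_h$. For even $V$, each $v$ leaves at least $\lfloor m_h/2\rfloor$ PSUs of every stratum with $a_{vj}=0$.

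Given scoring weights $c_{vi}$ and fits $\hat\eta_{-v}$, the estimator is
$$\hat\varphi_i=\sum_vc_{vi}\,\varphi(O_i;\hat\eta_{-v}),\qquad \hat\psi=\hat N^{-1}\sum_iw_i\hat\varphi_i.$$
Each fit depends only on its training units, their design information and an independent seed. The weights and training units are chosen in one of two ways.

*Ordinary cross-fitting (used in M).* Take $c_{vi}=a_{vj}$ for $i\in j$, and train fit $v$ on the PSUs with $a_{vj}=0$.

*Corrected cross-fitting (used in F).* Take $a_{vj}$ from (1). Define memberships $a'_{vi}$ for the sampled units of PSU $j$ by the same rule, with $n'_j$ in place of $m_h$. Train fit $v$ on the units with $a_{vj}=a'_{vi}=0$. In a fully enumerated PSU, only $a_{vj}=0$ is required. Set
$$c_{vi}=(1-f_h)\,a_{vj}+f_h(1-f'_j)\,a'_{vi}+f_hf'_j/V.\tag{2}$$
The score is then a mixture of a PSU-level out-of-fold score, a unit-level out-of-fold score and the average over all fits. Again $\sum_vc_{vi}=1$.

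**Two variance scales.** Let $\hat D_i=\hat\varphi_i-\hat\psi$ and $z_j=\hat N^{-1}\sum_{i\in j}w_i\hat D_i$. The ultimate-cluster estimator and its corrected version are
$$\widehat{\mathrm{se}}^2=\sum_jz_j^2-\sum_h\frac1{m_h-1}\sum_{j\ne j'\in h}z_jz_{j'},\tag{3}$$
$$\widehat{\mathrm{se}}_N^2=\sum_j\Big(z_j^2-\frac{d_j}{\hat N^2}\sum_{i,i'\in j}\frac{\hat D_i\hat D_{i'}}{\pi_{ii'|j}}\Big)-\sum_h\frac{1-f_h}{m_h-1}\sum_{j\ne j'\in h}z_jz_{j'}.\tag{4}$$
A negative value of (4) is replaced by zero. Under SRS-WOR, (4) is the classical two-stage variance estimator.

Put $D=\varphi(\cdot;\eta_0)-\Psi$, and define the measures
$$\nu_jG=\bar N^{-1}\sum_{i\in j}w_iG(O_i),\qquad \nu=\sum_j\nu_j,\qquad \mu=(N/\bar N)\,\mathbb P_N.$$
Let $\sigma_N^2=\operatorname{Var}\{(\nu-\mu)D\}$, and let $\sigma^2$ be the expectation of (3) with $\nu_jD$ in place of $z_j$. In F these are the without-replacement and with-replacement variances, so $\sigma_N\le\sigma$ (Wolter, 2007, Corollary 2.4.3). In M we will see that
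$$\sigma^2=\operatorname{Var}(\nu D)=\sigma_N^2+\operatorname{Var}(\mu D).\tag{5}$$

**Regularity conditions.** Norms of nuisance errors are taken in $L^2(P_0)$, with both arms included for $Q$.

**Condition 1 (Boundedness).** For a constant $K\ge2$, almost surely $|Y|,|\hat Q_{-v}|\le K$, the functions $g_0$ and $\hat g_{-v}$ lie in $[1/K,1-1/K]$, and $\sum_{i\in j}w_i\le K\bar N/m$ for every $j$.

**Condition 2 (Learner accuracy).** For numbers $0\le b\le r^2\le1$, with $r\geq 0$, and $\alpha\in[0,1]$, the following holds with probability at least $1-\alpha$. For every $v$, the errors $\|\hat Q_{-v}-Q_0\|$ and $\|\hat g_{-v}-g_0\|$ are at most $r$, and their product is at most $b$.

Fold imbalance is measured by $\Gamma=\sum_v\Gamma_v$, where
$$\Gamma_v=m^{-1/2}\max\Big\{\sum_h|m_{vh}-p_vm_h|\,e_h:\ 0\le e_h\le1,\ \sum_hm_he_h^2\le mr^2\Big\}.$$
The overlap scheme has $\Gamma=0$. In general, Cauchy–Schwarz gives $\Gamma\le r\chi$, where $\chi^2$ is Pearson's statistic for the fold-by-stratum table $(m_{vh})$.

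## 3 Main results

Write $\mathrm{KS}(Z)=\sup_z|\Pr(Z\le z)-\Phi(z)|$. We consider four statistics:
$$Z_0=\frac{\hat\psi-\Psi}{\widehat{\mathrm{se}}},\qquad Z_1=\frac{\hat\psi-\Psi_N}{\sigma_N},\qquad Z_2=\frac\sigma{\sigma_N}\,\frac{\hat\psi-\Psi_N}{\widehat{\mathrm{se}}},\qquad Z_3=\frac{\hat\psi-\Psi_N}{\widehat{\mathrm{se}}_N}.$$
A statistic with zero denominator is $\pm\infty$ or $0$, according to the sign of its numerator. If $\hat N=0$, the estimate and standard errors are set to zero.

**Theorem 1 (Error bound under the cluster model).** In framework M, use ordinary cross-fitting with any fold scheme, and assume Conditions 1 and 2. Let
$$\mathcal E=m^{-1/2}+\alpha+\sqrt m\,b+r\sqrt V+\Gamma .$$
The following hold with $C$ depending only on $K$.

*Super-population target.* If $m\sigma^2\ge1/K$, then $\mathrm{KS}(Z_0)\le C\mathcal E$.

*Finite-population target.* If $m\sigma_N^2\ge1/K$, then $\mathrm{KS}(Z_1),\mathrm{KS}(Z_2)\le C\mathcal E$. If also $\pi_{ii'|j}\ge\pi_{i|j}\pi_{i'|j}/K$, then $\mathrm{KS}(Z_3)\le C\mathcal E$.

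*Proof.* See Section S1.4.

Up to $O(\mathcal E)$, the interval $\hat\psi\pm z\,\widehat{\mathrm{se}}$ therefore covers $\Psi$ with probability $2\Phi(z)-1$, and covers $\Psi_N$ with probability $2\Phi(z\sigma/\sigma_N)-1$. The first statement holds at every sampling fraction. Together with (5) and the next corollary, it proves the relation that Karim (2026b) observed in simulations: the omitted correction equals the variance of $\Psi_N-\Psi$ to first order.

Let $\sigma_{m,\mathrm{wor}}^2$ and $\sigma_m^2$ be the population-dependent without- and with-replacement variances used in that paper.

**Corollary 1 (Design normings and conditional limit).** In framework M with SRS-WOR of PSUs, let $m\to\infty$ with $K$ fixed in Condition 1. Then $m(\sigma^2_{m,\mathrm{wor}}-\sigma_N^2)$ and $m(\sigma_m^2-\sigma^2)$ tend to zero in probability. If $m\sigma_N^2\ge1/K$ and Condition 2 holds with $\mathcal E\to0$, then $\widehat{\mathrm{se}}/\sigma_m\to1$ and
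$$\sup_z\big|\Pr\{(\hat\psi-\Psi_N)/\sigma_{m,\mathrm{wor}}\le z\mid\text{population}\}-\Phi(z)\big|\to0,$$
both in probability.

*Proof.* See Section S1.6.

These results contain Theorem 1 of Karim (2026b). Its bounds on weights and cluster sizes give Condition 1. Its folds have $\Gamma=0$, and its rates allow $r=o(m^{-1/4})$, $b=r^2$ and $\alpha\to0$. Its nondegeneracy condition bounds $m\sigma_N^2$ below, by the first part of the corollary.

**Theorem 2 (Error bound without a model).** In framework F, use corrected cross-fitting. Assume Conditions 1 and 2 and $m\sigma_N^2\ge1/K$. Then
$$\max_{k=1,2,3}\mathrm{KS}(Z_k)\le C\,\mathcal E_F,\qquad \mathcal E_F=m^{-1/2}+\alpha+\sqrt m\,b+r,$$
where $C$ depends only on $K$ and $V$.

*Proof.* See Section S1.5.

**Theorem 3 (Sharpness).** There is an absolute constant $c>0$ such that the following hold for all $r,b,\alpha$ as in Condition 2.

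*Cluster model.* Take any $2\le m_h\le M_h$, SRS-WOR of PSUs, and any partition into $V\ge2$ folds with $1/(2V)\le p_v\le3/(2V)$. There are a cluster law and a second stage with $m\sigma^2=m\sigma_N^2=1/4$ such that, for each of $Z_0,Z_1,Z_2$, some learner satisfying Conditions 1 and 2 with $K=4$ has
$$\mathrm{KS}\ge c\min(1,\mathcal E).$$
If all $f_h$ are equal, every cluster can have four units.

*Fixed population.* If $V\ge2$ divides $m$, some population and learner satisfy the hypotheses of Theorem 2 with $K=5$ and have $\mathrm{KS}(Z_1)\ge c\min(1,\mathcal E_F)$.

*Need for the correction.* Let $m_h=2$ and $f_h=f=2/M$, where $M\ge4$ is even and $f\sqrt m\to\infty$. There are fixed populations with $m\sigma_N^2\geq1/6$, and learners satisfying Condition 1 with $K=4$, $\hat Q_{-v}=Q_0$ and $\|\hat g_{-v}-g_0\|=o(m^{-1/4})$, for which ordinary two-fold cross-fitting gives $\sqrt m(\hat\psi-\Psi_N)\to-\infty$ in probability.

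*Proof.* See Section S1.7.

*Consequences for the choice of folds.* For partitions into folds of comparable size, $\mathcal E\to0$ is necessary and sufficient for normality over all cluster laws and learners of the stated accuracy.

Suppose $V$ is fixed, the folds are equally large, and there are $H$ strata with a common $m_h$ not divisible by $V$. Even when the counts $m_{vh}$ differ by at most one, $\Gamma$ has order $rH/\sqrt m$. Such folds are valid for all $o_p(m^{-1/4})$ learners exactly when $H=O(m^{3/4})$. With two PSUs per stratum and five folds, they can fail at any nuisance rate that is not $o(m^{-1/2})$. The overlap scheme has no such restriction. With balanced folds, the corresponding limit on their number is $V=O(\sqrt m)$.

**Structure of the proof.** Lemma 1 treats the oracle statistic in both frameworks by resampling one PSU at a time. Lemma 2 removes studentization. What remains is the chance that the fitted-score error moves the statistic across a given threshold. In M we control it by a second-moment bound restricted to a short interval (Lemma 3). In F, the weights (2) centre the error exactly, and resampling held-out PSUs leaves the fit unchanged.

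## 4 Discussion

**Main contribution.** Under the cluster model, the worst-case approximation error is now known up to a constant, for every allocation and every partition into folds of comparable size. Without the model, the ordinary estimator can fail, and the corrected one is valid under the design alone.

**Implications for practice.** The choice between (3) and (4) follows from the target. The choice between the two scores follows from whether the learners are accurate for model regressions or for census regressions. We do not claim that either score serves both purposes.

**Limitations and future work.**

*Design.* Unequal first-stage probabilities are covered only for random-group selection. Theorem 2 needs SRS-WOR at both stages, and its dependence on $V$ is not optimized. Its fits use fewer units, because subsampled training PSUs are split as well.

*Nuisance assumptions.* The product rate and the bound on each PSU's weight total remain. In F, positivity requires both treatment groups at each covariate pattern, although the number of patterns is unrestricted. For continuous covariates, the proof applies to any fixed bounded reference pair $\eta_0$, provided $b$ also bounds $|\mathbb P_N\{\varphi(\cdot;\hat\eta_{-v})-\varphi(\cdot;\eta_0)\}|$.

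*Evidence.* The lower bounds use specially built learners, so common learners may do better. We have not computed the constants, run simulations or treated targeted maximum likelihood estimation.

## Supplementary material

## S1 Proofs

### S1.1 Preliminaries

Positive constants $c,C$ may change from line to line. They depend only on $K$, and in Section S1.5 also on $V$.

Replace any fit that violates the bounds of Condition 2 by $\eta_0$. The new fit depends on the same training data, and the statistics change with probability at most $\alpha$. We may therefore assume that the bounds always hold, and condition on the seeds. The score error $\delta_v=\varphi(\cdot;\hat\eta_{-v})-\varphi(\cdot;\eta_0)$ satisfies
$$|\delta_v|\le C,\qquad P_0\delta_v^2\le Cr^2,\qquad |P_0\delta_v|\le Cb.\tag{S1}$$
The first two bounds hold because $\varphi$ is bounded and Lipschitz in $\eta$. The third follows from the identity
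$$P_0\delta_v=P_0\Big[(\hat g-g_0)\Big\{\frac{(\hat Q-Q_0)(1,\cdot)}{\hat g}+\frac{(\hat Q-Q_0)(0,\cdot)}{1-\hat g}\Big\}\Big].$$

In M, let $\mathcal S_j$ consist of the records of group $G_j$, the PSU selected from it and that PSU's subsample. The $\mathcal S_j$ are independent. Let $\mu_j$ be the part of $\mu$ contributed by $G_j$, and put $\Lambda_h=\mathbb E\sum_{j\in h}\mu_j$, so that $\sum_h\Lambda_h=P_0$. Given the population and the groups, $\nu_j$ has mean $\{M_h/(m_h|G_j|)\}\mu_j$, and the factor in braces is at least $1/2$. Hence
$$\mathbb E\nu_j=\Lambda_h/m_h,\qquad \mathbb E(\nu\mid\text{population})=\mu,\qquad \nu_j1\le K/m,\qquad\mu_j1\le2K/m,\qquad d_j\ge\tfrac12.\tag{S2}$$
The first two identities and independence give (5).

In F, let $\mathcal S_j$ be the PSU at position $j$ with its ordered subsample. In either framework, call $\mathcal S=(\mathcal S_j)_j$ the *state*.

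Call a function $G$ of the state *$d$-stable* if altering at most two positions changes it by at most $Cd$. Then
$$\|G-\mathbb EG\|_4\le Cd\sqrt m.\tag{S3}$$
This is Azuma's inequality for the martingale that reveals the positions in turn. In F its increments are at most $Cd$, because the continuations of two draws at one position can be coupled by exchanging the two PSUs.

Let $L=\sqrt m\,\nu D$ when treating $Z_0$, and $L=\sqrt m(\nu-\mu)D$ otherwise. Then $\mathbb EL=0$, and $\tau^2=\mathbb EL^2$ lies in $[1/K,C]$.

### S1.2 The oracle statistic

Define a random move $\mathcal S\to\mathcal S^{(j)}$. In M, replace $\mathcal S_j$ by an independent copy. In F, pick a PSU uniformly from the stratum of $j$, and put it at position $j$ if it is unsampled. Then, in either case, redraw the subsample at $j$.

The pair $(\mathcal S,\mathcal S^{(j)})$ is exchangeable. A superscript $(j)$ denotes evaluation at $\mathcal S^{(j)}$. Let $\Delta_j=L^{(j)}-L$, so that $|\Delta_j|\le\beta:=Cm^{-1/2}$.

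Part (b) below adapts the randomized concentration inequalities of Chen and Shao (2007) and Shao and Zhou (2016).

**Lemma 1.** (a) $\sum_j\mathbb E\Delta_j^2=2\tau^2$ and $\mathrm{KS}(L/\tau)\le Cm^{-1/2}$.

(b) Let $J$ be a set of positions with $c_J=\sum_{j\in J}\mathbb E\Delta_j^2>0$. For any function $U\ge0$ of the state and any $x$,
$$\Pr(|L-x|\le U)\le\frac C{c_J}\Big\{m^{-1/2}+\|U\|_{4/3}+m^{-1/2}\sum_{j\in J}\mathbb E|U^{(j)}-U|\Big\}.$$

*Proof.* Put $\Sigma_k=\sum_{j\in J}\mathbb E(\Delta_j^k\mid\mathcal S)$ for $k=1,2$. Altering one position changes its own summand by at most $C\beta^k$. In F it also changes at most $m_h$ other summands, each by at most $C\beta^k/M_h$. So $\Sigma_k$ is $\beta^k$-stable. Exchangeability gives $\mathbb E\Sigma_1=0$, and (S3) gives
$$\|\Sigma_1\|_4\le C,\qquad\|\Sigma_2-c_J\|_2\le Cm^{-1/2}.$$

(a) Take $J$ to be all positions. We claim that $\Sigma_1=-L$, which is immediate in M. In F, let $t_k$ be the second-stage mean of the contribution $\sqrt m\,\nu_jD$ when PSU $k$ is drawn, and let $k(j)$ be the PSU at position $j$. Redrawing the subsamples contributes $-\sum_j\{\sqrt m\,\nu_jD-t_{k(j)}\}$ to $\Sigma_1$. Replacing PSUs in stratum $h$ contributes
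$$\frac1{M_h}\sum_{j\in h}\sum_{k\text{ unsampled}}(t_k-t_{k(j)})=m_h\bar t_h-\sum_{j\in h}t_{k(j)},$$
where $\bar t_h$ is the stratum mean. The equality holds because the same double sum over sampled $k$ vanishes. Adding the contributions proves the claim. Exchangeability then gives $\sum_j\mathbb E\Delta_j^2=-2\mathbb EL\Sigma_1=2\tau^2$.

We now use Rinott and Rotar (1997, Theorem 1.2). If $(T,T')$ is exchangeable, $\mathbb ET=0$, $\mathbb ET^2=1$, $\mathbb E(T'-T\mid T)=-\lambda T$ with $0<\lambda<1$, and $|T'-T|\le a$, then $\mathrm{KS}(T)$ is at most an absolute constant times
$$\lambda^{-1}\big[\operatorname{Var}\mathbb E\{(T'-T)^2\mid T\}\big]^{1/2}+a^3/\lambda+a^2/\sqrt\lambda .$$
Take $T=L/\tau$ and move a uniformly chosen position, so that $\lambda=1/m$ and $a=\beta/\tau$. Each term is at most $Cm^{-1/2}$.

(b) Let $\mathrm{clip}_u(y)$ be $y-x$ truncated to $[-u-\beta,u+\beta]$. This is nondecreasing in $y$ and 1-Lipschitz in $u$, so
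$$\Delta_j\{\mathrm{clip}_{U^{(j)}}(L^{(j)})-\mathrm{clip}_U(L)\}\ge\Delta_j^2\,1\{|L-x|\le U\}-\beta|U^{(j)}-U|.$$
By exchangeability, the left side has mean $-2\mathbb E\{\Delta_j\,\mathrm{clip}_U(L)\}$. Summing over $J$ gives
$$\mathbb E[\Sigma_2\,1\{|L-x|\le U\}]\le2\,\mathbb E\{|\Sigma_1|(U+\beta)\}+\beta\sum_{j\in J}\mathbb E|U^{(j)}-U|.$$
The left side is at least $c_J\Pr(|L-x|\le U)-Cm^{-1/2}$. Hölder's inequality finishes the proof. ∎

### S1.3 Removing studentization

Define
$$R_v=\frac{\sqrt m}{\bar N}\sum_iw_ic_{vi}\delta_v(O_i),\qquad \Theta_v^2=\frac1{\bar N}\sum_iw_ic_{vi}^2\delta_v(O_i)^2,$$
with $R=\sum_vR_v$ and $\Theta=\sum_v\Theta_v$.

**Lemma 2.** For each statistic $Z$ in Theorems 1 and 2, with the fits modified as in Section S1.1,
$$\mathrm{KS}(Z)\le C(m^{-1/2}+\mathbb E\Theta^2)+\sup_x\Pr\Big\{|L-x|\le C\sum_v(|R_v|+|L|\Theta_v)\Big\}.$$

*Proof.* With $\bar N$ in place of $\hat N$, formulas (3) and (4) are quadratic forms $\mathcal Q(\hat D)$ and $\mathcal Q_N(\hat D)$. The form $\mathcal Q_N$ is needed only for $Z_3$, and is otherwise omitted below. In that case $\pi_{ii'|j}\ge\pi_{i|j}\pi_{i'|j}/K$, which is automatic in F.

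By definition $\mathbb E\mathcal Q(D)=\sigma^2$. Also $\mathbb E\mathcal Q_N(D)=\sigma_N^2$. In F this is the unbiasedness of the classical estimator. In M, let $t_h$ be the total of $D$ over one PSU of stratum $h$. The two terms by which $\mathcal Q_N(D)$ differs from $\mathcal Q(D)$ have means $-\bar N^{-2}\sum_hM_h\mathbb Et_h^2$ and $\bar N^{-2}\sum_hM_h(\mathbb Et_h)^2$. Their sum is $-\operatorname{Var}(\mu D)$, so (5) applies.

Let $W$ be the sum of the absolute values of
$$\nu D,\quad\mu D,\quad\nu1-1,\quad\mu1-1,\quad m\mathcal Q(D)-m\sigma^2,\quad m\mathcal Q_N(D)-m\sigma_N^2.$$
Each is centred and $m^{-1}$-stable. Hence $W$ is $m^{-1}$-stable, $\|W\|_4\le Cm^{-1/2}$, and $|L|\le\sqrt m\,W$.

Minkowski's inequality gives $\nu\{\hat\varphi-\varphi(\cdot;\eta_0)\}^2\le\Theta^2$, so $|R|\le\sqrt{Km}\,\Theta$. Both estimates and targets are bounded, and
$$(\hat\psi-\Psi)\,\nu1=\nu D+R/\sqrt m,\qquad(\Psi_N-\Psi)\,\mu1=\mu D.$$
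It follows that $|\hat\psi-\Psi|\le C(W+\Theta)$ and $|\Psi_N-\Psi|\le CW$.

At a pair $G,G'$, the bilinear form of either $\mathcal Q$ or $\mathcal Q_N$ is at most
$$C\Big\{\sum_j(\nu_j|G|)^2\sum_j(\nu_j|G'|)^2\Big\}^{1/2}\le Cm^{-1}(\nu G^2\,\nu G'^2)^{1/2}$$
in absolute value. Taking $G=\hat D-D$ and $G'=\hat D+D$ gives
$$|m\mathcal Q(\hat D)-m\sigma^2|+|m\mathcal Q_N(\hat D)-m\sigma_N^2|\le C(W+\Theta).\tag{S4}$$

Each statistic can now be written as $Z=(L+R+R_0)/\hat\tau$. Here $R_0=0$ for $Z_0$, and otherwise $R_0=-\sqrt m(\Psi_N-\Psi)(\nu1-\mu1)$. The four denominators are
$$\{m\mathcal Q(\hat D)\}^{1/2},\qquad\tau\,\nu1,\qquad(\sigma_N/\sigma)\{m\mathcal Q(\hat D)\}^{1/2},\qquad\{m\mathcal Q_N(\hat D)\}_+^{1/2}.$$
Thus $|R_0|\le C\sqrt m\,W^2$ and $|\hat\tau-\tau|\le C(W+\Theta)$. By Markov's inequality, $\hat\tau\ge\tau/2$ outside an event of probability at most $C(m^{-1}+\mathbb E\Theta^2)$. When $\hat\tau\ge\tau/2$,
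$$|\tau Z-L|\le C\sqrt m\,W^2+C\sum_v(|R_v|+|L|\Theta_v).\tag{S5}$$

If exactly one of $Z\le z$ and $L\le\tau z$ holds, then $|L-\tau z|$ is at most twice one of the two terms on the right of (S5). For the first term, take $U=2C\sqrt m\,W^2$. Then $\|U\|_2\le Cm^{-1/2}$ and $\mathbb E|U^{(j)}-U|\le C/m$. Lemma 1(b), with all positions, bounds that probability by $Cm^{-1/2}$. Lemma 1(a) completes the proof. ∎

### S1.4 Proof of Theorem 1

The next lemma is a weighted form of Esseen's concentration inequality.

**Lemma 3.** Let $(\xi_j,\omega_j)$ be finitely many independent, centred, square-integrable pairs with $|\xi_j|\le\beta$. Let $\xi$ and $\omega$ be their sums, and let $s_0^2=\mathbb E\xi^2$. For $t\ge\beta$, $s=s_0+t$ and $p\in\{0,2\}$,
$$\mathbb E[\omega^p1\{|\xi-x|\le t\}]\le C\,\mathbb E\omega^p\cdot\frac ts\,e^{-|x|/(8s)}.$$

*Proof.* Let $\zeta=\lambda+iu$ satisfy $|\zeta|\beta\le1/4$. Put $s_j^2=\mathbb E\xi_j^2$ and $\phi_j=\mathbb Ee^{\zeta\xi_j}$. Taylor expansion gives $|\phi_j-1-\zeta^2s_j^2/2|\le|\zeta|^2s_j^2/20$, and therefore
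$$\tfrac12\le|\phi_j|\le\exp\{s_j^2(\lambda^2-u^2/4)\}.$$
Also $|\mathbb E\omega_j^2e^{\zeta\xi_j}|\le2\mathbb E\omega_j^2$. Since $\omega_j$ is centred, $|\mathbb E\omega_je^{\zeta\xi_j}|\le2|\zeta|s_j\|\omega_j\|_2$. Expanding $\omega^2$ and using Cauchy–Schwarz gives, for either $p$,
$$|\mathbb E\omega^pe^{\zeta\xi}|\le C\,\mathbb E\omega^p\,(1+|\zeta|^2s_0^2)\exp\{s_0^2(\lambda^2-u^2/4)\}.$$

Take $\lambda=\operatorname{sign}(x)/(8s)$. The Fejér kernel is nonnegative, and at least $1/2$ on $[-1,1]$. Hence
$$1\{|\xi-x|\le t\}\le24t\,e^{\lambda(\xi-x)}\int_{|u|\le1/(8t)}(1-8t|u|)\,e^{iu(\xi-x)}\,du.$$
Multiply by $\omega^p$ and take expectations. The result follows because
$$\int_{|u|\le1/(8t)}(1+u^2s_0^2)e^{-u^2s_0^2/4}\,du\le C\min(1/t,1/s_0)\le C/s.\qquad∎$$

We may assume $\mathcal E\le1$. In M, $L$ is a sum of independent centred terms $\xi_j$, each a function of $\mathcal S_j$ and bounded by $\beta$. Lemma 3 with $p=0$ gives
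$$\mathbb E[(1+L^2)1\{|L-x|\le t\}]\le Ct\qquad(t\ge\beta).\tag{S6}$$
For $t\ge1$ this holds simply because $\tau\le C$.

*Conditional moments.* Let $J_v=\{j:a_{vj}>0\}$, and let $\mathcal T_v$ be generated by the $\mathcal S_j$ with $j\notin J_v$. The function $\delta_v$ is $\mathcal T_v$-measurable. Define $e_h\geq0$ by $e_h^2=(m/m_h)\Lambda_h\delta_v^2$. By (S1) and (S2),
$$e_h\le C,\qquad\sum_hm_he_h^2\le Cmr^2,\qquad|\Lambda_h\delta_v|\le\sqrt K\,m_he_h/m.$$
Thus $(e_h/C)_h$ is feasible in the definition of $\Gamma_v$. The conditional mean of $R_v$ is
$$B_v=\sqrt m\,p_vP_0\delta_v+\sqrt m\sum_h(m_{vh}/m_h-p_v)\Lambda_h\delta_v,$$
so $\sum_v|B_v|\le C(\sqrt m\,b+\Gamma)$.

Next, $\mathbb E(\Theta_v^2\mid\mathcal T_v)=m^{-1}\sum_h\sum_{j\in h}a_{vj}^2e_h^2$. Strata with $m_{vh}\le2p_vm_h$ contribute at most $Cp_vr^2$. In the other strata $m_{vh}\le2|m_{vh}-p_vm_h|$. Their contribution is at most $m^{-1}(\sum m_{vh}e_h)^2\le C\Gamma_v^2$, where the sum runs over those strata. Put $\kappa_v=r\sqrt{p_v}+\Gamma_v$ and $\Xi_v=R_v-B_v$. Conditional independence and $(\nu_j\delta_v)^2\le(K/m)\nu_j\delta_v^2$ give
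$$\mathbb E(\Xi_v^2\mid\mathcal T_v)\le K\,\mathbb E(\Theta_v^2\mid\mathcal T_v)\le C\kappa_v^2,\qquad\sum_v\kappa_v\le\mathcal E.\tag{S7}$$
In particular, $\mathbb E\Theta^2\le C\mathcal E^2$.

*Localization.* We claim that for $t\ge\beta$,
$$\mathbb E[(\Xi_v^2+L^2\Theta_v^2)\,1\{|L-x|\le t\}]\le C\kappa_v^2t.\tag{S8}$$

Write $L=L_v+L_{-v}$, where $L_v=\sum_{j\in J_v}\xi_j$, and put $s=\|L_v\|_2+t$. Lemma 3, applied given $\mathcal T_v$, bounds the $\Xi_v$ term by
$$C\kappa_v^2\,(t/s)\,\mathbb E\exp\{-|x-L_{-v}|/(8s)\}.$$
If $\mathbb EL_v^2\ge\tau^2/2$, then $s\ge c$ and this suffices. Otherwise $\mathbb EL_{-v}^2\ge\tau^2/2$. Lemma 3 then shows that $L_{-v}$ falls in any interval of length $2s$ with probability at most $Cs$. Summing over such intervals bounds the last expectation by $Cs$.

For the $\Theta_v$ term and $j\in J_v$, observe that
$$L^21\{|L-x|\le t\}\le(|L-\xi_j|+\beta)^21\{|L-\xi_j-x|\le t+\beta\}\le(|L|+2\beta)^21\{|L-x|\le t+2\beta\}.$$
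The middle expression does not involve $\mathcal S_j$. Multiply it by $a_{vj}^2\nu_j\delta_v^2$ and integrate over $\mathcal S_j$. Then apply the second inequality, sum over $j$, and use (S7) and (S6). This proves (S8).

*Conclusion.* Let $U=\sum_v(|\Xi_v|+|L|\Theta_v)$. By Minkowski's inequality and (S8),
$$\mathbb E[U^21\{|L-x|\le t\}]\le C\mathcal E^2t.$$
Let $t_0\geq\beta$ be a sufficiently large constant multiple of $\mathcal E$, so that it absorbs $\sum_v|B_v|$. The probability in Lemma 2 is at most
$$\Pr(|L-x|\le t_0)+\sum_{k\ge0}\Pr\big(|L-x|\le2^{k+1}t_0,\ U\ge c2^kt_0\big)\le Ct_0+C\sum_{k\ge0}\frac{\mathcal E^2}{2^kt_0}\le C\mathcal E.\qquad∎$$

### S1.5 Proof of Theorem 2

We may assume $\mathcal E_F\le1$. Let $J_v$ be as above. Let $\mathcal T_v$ record the PSUs at positions outside $J_v$ and the training units within them. Put $\nu_{vj}G=N^{-1}\sum_{i\in j}w_ic_{vi}G(O_i)$.

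*Exact centring.* We show that for every $\mathcal T_v$-measurable function $G$,
$$\mathbb E\Big(\sum_j\nu_{vj}G\Bigm|\mathcal T_v\Big)=\mathbb P_NG/V.\tag{S9}$$

Consider first an ordered SRS-WOR of $k$ items from $n$, with $f=k/n$ and memberships $a_l$ summing to $k/V$. Give draw $l$ the weight $\{(1-f)a_l+f/V\}/f$, and condition on the $t$ draws with $a_l=0$. Each of those items has weight $1/V$. Every other item has expected weight
$$\frac{(1-f)k/V+f(k-t)/V}{f(n-t)}=\frac1V.\tag{S10}$$

Now take $j\notin J_v$. By (2), $w_ic_{vi}=\{(1-f'_j)a'_{vi}+f'_j/V\}/f'_j$. So (S10), applied to units, gives every unit of that PSU expected weight $1/V$. In a fully enumerated PSU the weight is exactly $1/V$.

For $j\in J_v$, condition also on the PSU at that position. Each of its units then has expected weight $\{(1-f_h)a_{vj}+f_h/V\}/f_h$. Applying (S10) to PSUs proves (S9).

*Moments.* Given $\mathcal T_v$, the terms $\nu_{vj}\delta_v$ with $j\notin J_v$ are independent of each other and of the remaining terms. Two terms in $J_v$ from one stratum have nonpositive covariance. Indeed, their second-stage means are nonnegative multiples of the totals of two PSUs drawn without replacement. Since $0\le c_{vi}\le1$, (S9) gives
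$$\operatorname{Var}(R_v\mid\mathcal T_v)\le m\sum_j\mathbb E\{(\nu_{vj}\delta_v)^2\mid\mathcal T_v\}\le K\,\mathbb P_N\delta_v^2.$$
With (S1) and (S9), this yields
$$\|R_v\|_2\le C(\sqrt m\,b+r),\qquad\|\Theta_v\|_2\le Cr.$$

*Concentration.* The set $J_v$ contains at least $m_h/V$ positions of each stratum, and $\mathbb E\Delta_j^2$ is constant within strata. Hence $c_{J_v}\ge2\tau^2/V$. Moves at $j\in J_v$ leave $\delta_v$ unchanged.

Let $U_v=|R_v|+|L|\Theta_v$. Then $\|U_v\|_{4/3}\le\|R_v\|_2+\|L\|_4\|\Theta_v\|_2\le C\mathcal E_F$. By exchangeability and (S9),
$$\sum_{j\in J_v}\mathbb E|R_v^{(j)}-R_v|\le2\sqrt m\,\mathbb E\,\mathbb P_N|\delta_v|\le C\sqrt m\,r.$$
Write $\Theta_v^2=\sum_jx_j$ by position. With $0/0=0$, we have $|\Theta_v^{(j)}-\Theta_v|\le x_j/\Theta_v+x_j^{(j)}/\Theta_v^{(j)}$. Exchangeability then gives
$$\sum_{j\in J_v}\mathbb E\big||L^{(j)}|\Theta_v^{(j)}-|L|\Theta_v\big|\le m\beta\,\mathbb E\Theta_v+2\,\mathbb E\{(|L|+\beta)\Theta_v\}\le C\sqrt m\,r.$$
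Lemma 1(b) now shows that $\Pr(|L-x|\le CVU_v)\le C\mathcal E_F$. A union bound over $v$ and Lemma 2 finish the proof. ∎

### S1.6 Proof of Corollary 1

Given the population, the two-stage variance formula is
$$m\operatorname{Var}(\nu D\mid\text{population})=\sum_hm_h\{(1-f_h)S_h^2+\bar V_h\}.$$
Here $S_h^2$ is the between-PSU variance of the $t_k$ of Lemma 1, and $\bar V_h$ is the average second-stage variance. This expression has mean $m\sigma_N^2$. Changing one cluster of stratum $h$ changes it by at most $Cf_h/m$. By the Efron–Stein inequality, its variance is at most $C\sum_hM_hf_h^2/m^2\le C/m$.

The same argument applies with $1-f_h$ omitted, when the mean is $m\sigma^2$. Replacing $(\bar N,\Psi)$ by $(N,\Psi_N)$ changes both expressions by $o_p(1)$ and turns them into $m\sigma^2_{m,\mathrm{wor}}$ and $m\sigma_m^2$.

If $\mathcal E\to0$, then (S4) gives $\widehat{\mathrm{se}}/\sigma\to1$. Also (S5), (S7) and the bound on $\sum_v|B_v|$ give $Z_1-L/\tau\to0$ in probability. By Markov's inequality, the conditional probability that this difference exceeds any fixed amount tends to zero in probability. Finally, the proof of Lemma 1(a) for F uses only a bounded score and a second stage that is local to each PSU. It therefore applies to $L$ given the population, whose conditional variance is $\tau^2+o_p(1)$. ∎

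### S1.7 Proof of Theorem 3

Constants in this section are absolute.

**Cluster model.** Choose positive integers $n_h$ proportional to $f_h$. A cluster of stratum $h$ draws a label $h'$ with probability $m_{h'}/m$. It has two halves, marked $\varepsilon=1$ and $\varepsilon=-1$, each with $n_h$ treated and $n_h$ untreated units. Set $Y=(1+A\varepsilon)/2$. Set $X=(h,h')$ if $\varepsilon=1$, and $X=(h',h)$ otherwise. The second stage selects one half at random.

Under $P_0$, the labels $h$ and $h'$ are independent and identically distributed, so $X$ is independent of $(A,\varepsilon)$. Hence $Q_0=g_0=1/2$ and $\Psi_N=\Psi=0$. Moreover $\nu_j1=1/m$ and $m\sigma^2=m\sigma_N^2=1/4$.

We use fits of the form
$$\hat Q(0,\cdot)=\tfrac12,\qquad\hat Q(1,\cdot)=\tfrac12+q,\qquad\hat g=\frac1{2(1+e)},$$
with $0\le q\le1/4$ and $|e|\le1/3$. Then $|\hat g-g_0|\le|e|$. If $e_j$ is the out-of-fold value of $e$ at PSU $j$,
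$$2m\hat\psi=\sum_j\{(1+e_j)\varepsilon_j-2e_jq\}.\tag{S11}$$
The $\varepsilon_j$ are independent fair signs, independent of the labels. Let $S$ be their sum. The Berry–Esseen theorem gives $\mathrm{KS}(S/\sqrt m)\le Cm^{-1/2}$.

Fix one of the three statistics, and let $\mathcal D$ be the supremum of its Kolmogorov distance over admissible learners. Every such learner has $\Pr(\hat\psi\le0)-1/2\le\mathcal D$. We treat the five terms of $\mathcal E$ in turn.

*Step 1.* Take $e=q=0$. Then $2m\hat\psi$ is an integer and $\widehat{\mathrm{se}}\le\sqrt{2/m}$. The statistic avoids the interval $(0,1/\sqrt{8m})$, so $\mathcal D\ge cm^{-1/2}$.

*Step 2.* Take $e=q=\sqrt b/4$. Then $\hat\psi\le0$ whenever $S\le mb/10$. So $\mathcal D\ge c\min(1,\sqrt m\,b)-Cm^{-1/2}$.

*Step 3.* With a seed common to all folds, take $e=q=1/4$ with probability $\alpha$, and $e=q=0$ otherwise. This gives $\mathcal D\ge c\alpha-Cm^{-1/2}$.

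*Step 4.* We show that $\mathcal D\ge c\min(1,r\sqrt V)-Cm^{-1/2}$. Reducing $r$ if necessary, assume $0<r\sqrt V\le1$. Put $n=m/V\ge1$ and $m_v=mp_v$, and let $S_v$ be the sum of the signs in fold $v$.

Suppose $S=s$ with $0<s\le c_1\sqrt m$ and $c_1\le1/2$. Then $S_v$ is a sum of $m_v\le3m/4$ draws without replacement from $m$ signs. Its mean lies in $[0,c_1\sqrt{m_v}]$, and its variance lies in $[3m_v/16,m_v]$. Its fourth central moment is at most that for draws with replacement (Hoeffding, 1963, Theorem 4), and so at most $Cm_v^2$. Hölder's inequality bounds its mean absolute deviation below by $c\sqrt{m_v}$. For small enough $c_1,c_2\in(0,1/2)$ we therefore have
$$\mathbb E(S_v^-\mid S=s)\ge c_2\sqrt n,\qquad\mathbb E(S_v^2\mid S=s)\le3n,$$
where $S_v^-$ is the negative part.

Let $\ell=\lceil12\sqrt n/c_2\rceil$, and let $s_1\in\{1,2\}$ have the parity of $m$. Define $\theta(y)=1$ if $y-s_1\in(4k\ell,4k\ell+2\ell]$ for some integer $k\ge0$, and $\theta(y)=0$ otherwise. Fit $v$ takes $q=0$ and $e=(r/3)\,\theta(S-S_v)$, which depends only on the training signs. Then
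$$2m\hat\psi=S-r\Upsilon/3,\qquad\Upsilon=-\sum_vS_v\,\theta(S-S_v).$$
If $S\le0$, then $\theta(S-S_v)=1$ forces $S_v<0$, so $\hat\psi\le0$. Since $\Pr(S\le0)\ge1/2$, it follows that $\mathcal D\ge\Pr(0<S\le r\Upsilon/3)$.

Call $s$ *good* if $s=s_1+4k\ell+u$ with $k\ge0$ and $0\le u\le c_2\sqrt n/4$. For good $s$ and $|S_v|\le\ell$, we have $\theta(s-S_v)=1\{S_v<u\}$. So in all cases
$$-S_v\,\theta(s-S_v)\ge S_v^--u-S_v^2/\ell.$$
For good $s\le c_1\sqrt m$ this gives
$$\mathbb E(\Upsilon\mid S=s)\ge c_2\sqrt{mV}/2,\qquad\mathbb E(\Upsilon^2\mid S=s)\le3mV.$$
By the Paley–Zygmund inequality, $\Upsilon\ge c_2\sqrt{mV}/4$ with conditional probability at least $c_2^2/48$.

Let $s^*=\min(c_1,c_2/12)\,r\sqrt{mV}$. At least $s^*/2-1$ values in $(0,s^*]$ are attainable by $S$, each with probability at least $cm^{-1/2}$. Good values form an initial segment of each period and fill a fixed fraction of it. So at least that fraction of these values are good. Summing over them proves the claim.

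*Step 5.* Let $(e_{vh})_h$ attain $\Gamma_v$, and put $u_{vh}=\operatorname{sign}(m_{vh}-p_vm_h)\,e_{vh}$. These numbers can be computed from the training counts. Fit $v$ takes $q=0$ and $e(x_1,x_2)=(u_{vx_2}-u_{vx_1})/6$, so that $\|e\|\le r/3$.

For either sign, $e_j\varepsilon_j=(u_{vh'}-u_{vh})/6$. By (S11), $2\sqrt m\,\hat\psi=S/\sqrt m-B$, where $B$ is independent of $S$. Direct calculation gives $\mathbb EB=\Gamma/6$ and $\operatorname{Var}B\le r^2/36$. Therefore
$$\mathcal D\ge\mathbb E\Phi(B)-\tfrac12-Cm^{-1/2}\ge c\min(1,\Gamma)-Cr-Cm^{-1/2}.$$

Step 1 absorbs every term $Cm^{-1/2}$, and Step 4 absorbs $Cr$. Together the steps give $\mathcal D\ge c\min(1,\mathcal E)$.

**Fixed population.** Take one stratum with an even number $M$ of PSUs and a constant covariate. Half the PSUs have $\varepsilon=1$ and half have $\varepsilon=-1$. Each has one treated and one untreated unit, with $Y=(1+A\varepsilon)/2$, and is fully enumerated.

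Let $M\to\infty$ with $m$ fixed. The sampled signs become independent, the weights (2) tend to $a_{vj}$, and $m\sigma_N^2\to1/4$. For the learners of Steps 1–4, $Z_1$ thus converges in law to its counterpart above. The distance $\mathrm{KS}$ is lower semicontinuous under weak convergence, so the claim holds for large $M$.

**Need for the correction.** Use the same two-unit PSUs. Arrange each stratum in $M/2$ pairs of opposite sign, and give each pair its own covariate value. Then $Q_0=g_0=1/2$, $\Psi_N=0$ and $m\sigma_N^2=(M-2)/\{4(M-1)\}\ge1/6$.

Let
$$r=m^{-1/4}(f\sqrt m)^{-1/4}=o(m^{-1/4}),\qquad\lambda=\min(1/3,\,r/\sqrt f).$$
Each fit takes $q=0$. It sets $e=\lambda\varepsilon$ at the covariate value of each training PSU, where $\varepsilon$ is that PSU's sign, and $e=0$ elsewhere. Then $\|e\|=\lambda\sqrt f\le r$.

Let $I$ count the strata whose two sampled PSUs form a pair. By (S11), $2m\hat\psi=S-2\lambda I$, and $S=O_p(\sqrt m)$. The count $I$ is binomial with mean at least $mf/4\to\infty$, so $I/\mathbb EI\to1$ in probability. Finally,
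$$\lambda f\sqrt m=\min\{f\sqrt m/3,\ (f\sqrt m)^{1/4}\}\to\infty.$$
Hence $\sqrt m\,\hat\psi\to-\infty$ in probability. ∎
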